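# Dimer Tilt Dictates a New Dynamical Universality Class in Quantum Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the quantum critical point of the dimerized Heisenberg model, three disordered initial states have been found numerically to relax in imaginary time with three different initial slip exponents $\theta$. We account for these values from equilibrium data, without fitting, and uncover two further classes. One contains every periodic singlet product state with a nonzero mean bond vector, or tilt. We prove a lattice sum rule for these states which, combined with the scaling of the spin current, forces Néel order on the initial time slice. Their bulk and surface exponents are then exactly $\theta=2-\beta/\nu$ and $\theta_1=2-\beta_1/\nu$. In an infinite system their correlation length grows as $\exp(c\,\tau\sqrt{\ln\tau})$ rather than as $\tau^{1/z}$. For the other class we prove, with no scaling assumption, that long-range order appears at finite imaginary time.

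**Introduction**—A critical system remembers its initial state for a long time. In classical relaxation this memory is described by the initial slip exponent $\theta$ [1], and a similar exponent governs quantum evolution in imaginary time [2,3].

Shu and Yin [4] recently showed that one quantum critical point can have several values of $\theta$. Their simulations of the dimerized Heisenberg model gave $-0.45(4)$, $0.28(1)$ and $1.21(1)$ for random-spin, dimerized and antidimerized initial states. The last state also showed an early burst of correlations and an anomalous bulk–boundary scaling law. They treated $\theta$ as independent of the equilibrium exponents and left the field-theoretical classification open.

Several earlier ideas bear on this problem. An initial state can be treated as a Euclidean boundary [5], and the resulting power counting was recently applied to strong-to-weak symmetry breaking [6]. The decay of valence-bond winding numbers in imaginary time has been simulated in the $J$-$Q$ model [7]. In equilibrium, a ferrimagnetic edge can remain ordered at the bulk critical point [8], and Metlitski has developed the field theory of a nearly ordered O($N$) surface [9].

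In this Letter we identify the boundary theory selected by each initial state. Our main result concerns a property that vanishes for both singlet states of Ref. [4], the tilt. Any nonzero tilt produces a new class. Its exponents are exact, the anomalous law holds identically, and the burst never ends in an infinite system.

**Model**—We study
$$H=\sum_{\langle ab\rangle}J_{ab}\,\mathbf S_a\cdot\mathbf S_b \tag{1}$$
for spins $1/2$ on an $L\times L$ torus, with $L$ even and $N=L^2$. Sites $a$ and $b$ lie on sublattices A and B, where $\epsilon_r=+1$ and $-1$ respectively. Every second column of $x$ bonds has coupling $J_2=qJ_1$, and all other bonds have $J_1$. We write $\Lambda=J_2+3J_1$ and $M=N^{-1}\sum_r\epsilon_rS^z_r$.

The point $q_c\simeq1.9095$ is an O(3) critical point with $z=1$. The order parameter has dimension $\Delta=\beta/\nu=0.5188(3)$ [10].

A singlet product state $|V\rangle$ is specified by a periodic pairing of A sites with B sites. Its bond vectors $\mathbf d_{ab}=\mathbf r_b-\mathbf r_a$ have length at most $R$. Its *tilt* is
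$$\boldsymbol\rho=\frac1N\sum_{(a,b)\in V}\mathbf d_{ab}. \tag{2}$$
The dimerized and antidimerized states have $\boldsymbol\rho=0$. The staggered state, which pairs each A site with its neighbor in the $+y$ direction, has $\boldsymbol\rho=\hat{\mathbf y}/2$.

**Short-time critical initial slip**—As in the data collapses of Ref. [4], we define $\theta$ by
$$G_b=N\,\frac{\langle\psi_0|e^{-\tau H}Me^{-\tau H}M|\psi_0\rangle}{\langle\psi_0|e^{-2\tau H}|\psi_0\rangle}\simeq L^{\theta}f(\tau/L). \tag{3}$$
With open boundaries along $x$, the autocorrelation of a boundary spin defines $\theta_1$ through $A_s\simeq L^{\theta_1-2}f_s(\tau/L)$.

Equation (3) is an equilibrium correlation function in a slab of thickness $2\tau$. One operator lies in the midplane and has dimension $\Delta$. The other lies on the *initial surface* and has a surface dimension $\Delta_0$.

In $A_s$, one operator lies on the spatial surface and has dimension $\Delta_1=\beta_1/\nu$. The other lies on the edge where the two surfaces meet, and has dimension $\Delta_e$. Surface scaling [11] gives
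$$\theta=2-\Delta-\Delta_0,\qquad \theta_1=2-\Delta_1-\Delta_e. \tag{4}$$

The anomalous law of Ref. [4], $\theta_1=\theta-(\Delta_1-\Delta)$, is therefore the statement $\Delta_e=\Delta_0$. The conventional law [3], $\theta_1=\theta-2(\Delta_1-\Delta)$, is the statement $\Delta_e=\Delta_0+\Delta_1-\Delta$.

The conventional law is only approximate. For two ordinary O($n$) surfaces meeting at angle $\pi/\lambda$ in $4-\varepsilon$ dimensions, Cardy found [12]
$$\Delta_e=1-\frac\varepsilon2+\lambda-\frac{(5\lambda^2+1)(n+2)}{12\lambda(n+8)}\,\varepsilon+O(\varepsilon^2).$$
Here $\lambda=1$ gives $\Delta_0=\Delta_1$, and $\lambda=2$ gives the right-angle edge. For $n=3$ this yields $\Delta_e-(2\Delta_1-\Delta)=5\varepsilon/88+O(\varepsilon^2)$. At $\varepsilon=1$ the violation is comparable to present error bars.

**Random-spin initial state**—Suppose the random $S^z$ configurations are summed independently in bra and ket, in the sign-free basis used for Monte Carlo sampling. The sum equals the Néel state polarized along the spin $x$ axis. On every site this state obeys $\epsilon_rS^z_r|\psi_0\rangle=iS^y_r|\psi_0\rangle$.

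Since $S^y_{\rm tot}$ commutes with $H$, we have $G_b=\langle M\,iS^y_{\rm tot}\rangle_\tau$, where the average is in the evolved state. That state is real, $M$ is real symmetric, and $iS^y_{\rm tot}$ is real antisymmetric. Hence, for all $q$, $L$ and $\tau$,
$$G_b=\tfrac12\langle[M,iS^y_{\rm tot}]\rangle_\tau=\tfrac12\langle M^x\rangle_\tau\le\tfrac14, \tag{5}$$
where $M^x$ is the staggered magnetization along $x$.

It follows that $\theta=-\Delta=-0.5188(3)$, within two standard deviations of the measured value. Reference [4] does not specify its averaging procedure. A quenched average would be a different problem, which we do not treat.

**Dimerized and antidimerized initial states**—The overlap of $|V\rangle$ with a slowly varying Néel field $\mathbf n(\mathbf r)$ carries a Berry phase (Supplemental Sec. III). For $\boldsymbol\rho=0$ this phase is $\Theta Q$, where $Q$ is the skyrmion number of $\mathbf n$.

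The dimerized state has $\Theta=0$. It is the ground state at $q=\infty$, so the initial surface is an interface with the adjacent paramagnet. This is the standard realization of the ordinary surface. With $\Delta_0=1.187(2)$ [13], Eq. (4) gives $\theta=0.294(2)$.

The antidimerized state has $\Theta=\pi$. Its surface action is that of an edge with a dangling spin-$1/2$ chain [9], with time and one space direction exchanged. Using the nonordinary exponent measured for that edge, $\Delta_0=0.266(1)$ [4,8], gives $\theta=1.215(1)$. The asymptotic behavior of the dangling edge is still debated [9,14], and this value shares that uncertainty.

**Tilted initial states**—To test whether the initial surface orders, we place a Néel state $|\mathcal N\rangle$, polarized along $z$, at a distant time $T$:
$$\langle O(t)\rangle=\frac{\langle\mathcal N|e^{-(T-t)H}\,O\,e^{-tH}|V\rangle}{\langle\mathcal N|e^{-TH}|V\rangle}. \tag{6}$$
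As $T\to\infty$, this wall acts as an infinitesimal symmetry-breaking field.

Let $m_r(t)=\epsilon_r\langle S^z_r(t)\rangle$, and let $\bar m(t)$ be its site average. The spin current from $a$ to $b$ and the mean current density are
$$I_{ab}=\tfrac12J_{ab}(S_a^+S_b^--S_a^-S_b^+),\qquad \mathbf j(t)=\frac1N\sum_{\langle ab\rangle}\mathbf e_{ab}\langle I_{ab}(t)\rangle,$$
where $\mathbf e_{ab}$ is the unit vector from $a$ to $b$.

*Theorem 1.* For every $q>0$, every $V$, and $0\le t_0\le T$,
$$\frac1N\sum_{(a,b)\in V}\mathbf d_{ab}\,m_a(0)-\int_0^T\mathbf j\,dt=\frac{\boldsymbol\rho}{2}, \tag{7}$$
$$\bar m(0)\ \ge\ \frac{|\boldsymbol\rho|-2\left|\int_{t_0}^T\mathbf j\,dt\right|}{R-1+e^{\Lambda t_0}}, \tag{8}$$
up to errors that vanish exponentially as $L\to\infty$ at fixed $T$.

The proof is in Supplemental Sec. II. The left side of Eq. (7) would vanish by spin symmetry without the wall. The right side does not depend on how far away the wall is.

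At $q_c$, scaling determines where this response resides. The operator in $\mathbf j$ is a spin vector. It is even under a unit translation along $y$, which reverses the order parameter. Its leading scaling field is therefore the conserved O(3) current, of dimension exactly 2. No twist is applied, so away from the two surfaces
$$|\mathbf j|\lesssim t^{-2}+(T-t)^{-2}.$$

The Néel wall carries no current by itself. The same translation combined with a spin flip preserves both the wall and $H$, and it reverses $\mathbf j$. Thus $\mathbf j\to0$ at fixed $T-t$ as $T\to\infty$. Because $t^{-2}$ is integrable at large $t$,
$$\lim_{t_0\to\infty}\ \limsup_{T\to\infty}\left|\int_{t_0}^T\mathbf j\,dt\right|=0. \tag{9}$$

Equations (8) and (9) show that $\bar m(0)$ stays above a positive constant as $T\to\infty$ whenever $\boldsymbol\rho\ne0$. *A tilted initial surface has spontaneous Néel order*, although $|V\rangle$ has no correlations beyond distance $R$.

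A two-dimensional surface can sustain this order because its Berry phase is that of a ferromagnetic chain, with the direction of $\boldsymbol\rho$ acting as time. Equation (7) plays the role of the Lieb–Mattis theorem [15] and fixes the moment of this chain.

Supplemental Sec. IV shows that the surface spin waves are infrared finite and that their interactions are irrelevant. It also shows that the order extends to an open edge parallel to $\boldsymbol\rho$. Hence $\Delta_0=\Delta_e=0$, and
$$\theta=2-\frac\beta\nu=1.4812(3),\qquad \theta_1=2-\frac{\beta_1}{\nu}=\theta-\frac{\beta_1-\beta}{\nu}. \tag{10}$$
The anomalous law is exact in this class. It gives $\theta_1=0.813(2)$ at an ordinary boundary and $1.734(1)$ at a nonordinary one.

The limit $L\to\infty$ at fixed $\tau$ departs further from known behavior. Bra and ket give two ordered surfaces with opposite Berry phases. They are coupled only by a critical Casimir energy of order $\tau^{-2}$ per unit area. Integrating out their relative angle leaves a two-dimensional O(3) sigma model whose stiffness grows with $\tau$ (Supplemental Sec. V). For $\tau\to\infty$, the correlation length $\xi$ and $G_b$ obey
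$$\ln G_b\simeq2\ln\xi\simeq4\pi\tilde\rho\,\tau\sqrt{\frac{\pi s^2\ln\tau}{\Upsilon}}. \tag{11}$$
Here $\tilde\rho=(c_y^2\rho_x^2+c_x^2\rho_y^2)^{1/2}$, where $c_x$ and $c_y$ are the critical velocities. The numbers $s$ and $\Upsilon$ are universal amplitudes of the O(3) model with polarized surfaces. The initial state enters only through its tilt.

There is thus no regime in which $\xi\sim\tau^{1/z}$ or $G_b\propto\tau^\theta$. In a finite sample the burst ends when $\xi\sim L$, at $\tau\sim\ln L$ up to double logarithms. Afterwards $G_b$ decays as $L^2\tau^{-\Delta}$ until $\tau\sim L$.

**Block initial state**—If the initial state has uniaxial symmetry, surface order can be proved without Eq. (9). Tile the lattice by $\ell\times\ell$ blocks. Put each block in the equal superposition of its two Néel configurations along $z$. This state has $\langle\mathbf S_r\rangle=0$ and no correlations between blocks.

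*Theorem 2.* For every $q>0$ there is an even $\ell$ such that, for all $\tau\ge1/\Lambda$ and all $L$ divisible by $\ell$,
$$\frac{\langle\psi_0|e^{-2\tau H}M^2|\psi_0\rangle}{\langle\psi_0|e^{-2\tau H}|\psi_0\rangle}\ge\frac18,\qquad G_b\ge\frac18\,e^{-\Lambda\tau}L^2. \tag{12}$$

The proof is in Supplemental Sec. VI. The first bound means $\Delta_0=0$, so again $\theta=2-\beta/\nu$ at $q_c$. The second separates this class from the tilted one, because $G_b$ diverges with $L$ already at finite $\tau$. Together, Eqs. (5) and (12) prove that two finite-range-correlated states with $\langle M\rangle=0$ can give different powers of $L$ under the same Hamiltonian.

**Discussion**—Table I collects the results.

TABLE I. Dynamical universality classes of the dimerized Heisenberg model.

| Initial state | Initial surface | $\theta$, this work | $\theta$, Ref. [4] |
|---|---|---|---|
| Random-spin, summed coherently | transversely polarized | $-0.5188(3)$ | $-0.45(4)$ |
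| Dimerized | ordinary | $0.294(2)$ | $0.28(1)$ |
| Antidimerized | nonordinary | $1.215(1)$ | $1.21(1)$ |
| Tilted | ordered as $\tau\to\infty$ | $1.4812(3)$ | not studied |
| Block | ordered at finite $\tau$ | $1.4812(3)$ | not studied |

Equation (5) and Theorems 1 and 2 are rigorous statements about the lattice model. Equations (4) and (9)–(11) are scaling and renormalization-group results. They assume that the bulk is described by the O(3) fixed point. For the three states of Ref. [4], we have reduced $\theta_1$ to an edge dimension but have not computed that dimension in $2+1$ dimensions.

The predictions for tilted states have not been simulated. Testing them requires only replacing the initial dimer pattern of Ref. [4] by the staggered one. The data should collapse with $\theta\simeq1.48$, with corrections of order $1/\ln L$. Equation (7) provides an exact check on the sampling.

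**Summary**—The bulk initial slip exponent in imaginary time is fixed by the surface class that the initial state selects, and this accounts for the three values found numerically. For singlet product states, a nonzero tilt forces the initial surface to order. The resulting class has exact bulk and surface exponents and obeys the anomalous bulk–boundary law. Its correlation length grows faster than exponentially at a critical point with $z=1$.

---

# Supplemental Materials

## I. Loop Representation

We use the standard loop expansion [16]. Let $\sigma_r=2\epsilon_rS^z_r$, and rotate the B spins by $\pi$ about $z$. Up to a constant,
$$-H=\sum_{\langle ab\rangle}\tfrac12J_{ab}\,(2P_{ab}),$$
where $P_{ab}$ is the singlet projector. The matrix element of $2P_{ab}$ is 1 if $\sigma_a=\sigma_b$ both before and after, and 0 otherwise.

Expanding $e^{-TH}$ gives a Poisson process of *bars*, with rate $J_{ab}/2$ on each bond. A bar joins the two world lines below it by a lower arc, and the two above it by an upper arc. Each singlet of $V$ joins its two sites at $t=0$. The variable $\sigma$ is constant along each resulting line.

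In Eq. (6), *open* lines end at $t=T$ and have $\sigma=+1$. Closed loops carry independent signs $\sigma=\pm1$, so each contributes a weight 2. In particular,
$$m_r(t)=\tfrac12\Pr[(r,t)\text{ lies on an open line}]. \tag{S1}$$

Adding a bar changes the number of connected components by at most one. To see this, join all four legs at the position of the bar. This lowers the count by zero or one, whether or not the bar was present. Two facts follow.

(i) The weight changes by a factor of at most 2. The density of bars on a bond is therefore at most $J_{ab}$.

(ii) Let $W$ be a set of bond–time points with Poisson mean $\mu$, and fix all bars outside $W$. Relative to the Poisson law, a configuration with $k$ bars in $W$ has conditional density at least $2^{-k}/\mathbb E_{\rm Poisson}[2^{\#\text{bars in }W}]=2^{-k}e^{-\mu}$. For a subset $W'\subset W$ of mean $\mu'$, this gives
$$\Pr[W\text{ is empty}]\ge e^{-2\mu},\qquad \Pr[W\text{ has exactly one bar, lying in }W']\ge\tfrac12\mu'e^{-2\mu}. \tag{S2}$$

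## II. Proof of Theorem 1

*Sum rule.* Orient the lines upward on A sites and downward on B sites. The spatial displacement is then $+\mathbf e_{ab}$ along a lower arc, $-\mathbf e_{ab}$ along an upper arc, and $-\mathbf d_{ab}$ along a singlet. Let $\mathbf D_\gamma$ be the total displacement of line $\gamma$. The two arcs of each bar cancel, so every configuration satisfies
$$\sum_\gamma\mathbf D_\gamma=-N\boldsymbol\rho. \tag{S3}$$

A bar transfers spin $(\sigma_{\rm lower}-\sigma_{\rm upper})/2$ from $a$ to $b$. The mean rate of this transfer is $\langle I_{ab}\rangle$, since $I_{ab}$ is the difference of the two spin-flip terms of $-H$. Therefore
$$\mathbb E\sum_\gamma\sigma_\gamma\mathbf D_\gamma=2N\int_0^T\mathbf j\,dt-2\sum_{(a,b)\in V}\mathbf d_{ab}\,m_a(0). \tag{S4}$$
After averaging over signs, only open lines contribute on the left. Using Eq. (S3),
$$\frac1N\sum_V\mathbf d_{ab}\,m_a(0)-\int_0^T\mathbf j\,dt=\frac{\boldsymbol\rho}2+\frac1{2N}\,\mathbb E\sum_{\gamma\ \rm closed}\mathbf D_\gamma. \tag{S5}$$

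*Error term.* A closed loop has $\mathbf D_\gamma\neq0$ only if it winds around the torus. It then visits at least $L/2R$ distinct A sites.

Start from a given singlet or arc and follow its line, revealing only the bars that touch the segments traversed. Every revealed bar is crossed. So when the line first enters a new A site, no bar touching that site is known, except possibly the one through which it entered.

By Eq. (S2), the unrevealed part of the four bonds at that site is empty with conditional probability at least $e^{-\Lambda T}$. In that case the line runs straight up to $T$ and is open. Hence the line is a closed winding loop with probability at most
$$p_L=(1-e^{-\Lambda T})^{L/2R-1}.$$
Conditioning on the presence of the starting bar does not affect Eq. (S2).

There are $N/2$ singlets, each of length at most $R$. By (i), the mean number of arcs is at most $N\Lambda T$. The last term of Eq. (S5) is thus bounded in modulus by $\tfrac12(\Lambda T+R/2)\,p_L$. This proves Eq. (7).

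*Lower bound.* After averaging over signs, a bar transfers $\pm1/2$ if exactly one of its arcs lies on an open line, and zero otherwise. In the first case, removing the bar merges a closed loop into that open line. This halves the weight and leaves both $(a,t)$ and $(b,t)$ on an open line. With Eq. (S1),
$$|\langle I_{ab}(t)\rangle|\le\frac{J_{ab}}2\cdot2\cdot\frac12\,\Pr[\text{both lie on open lines}]\le J_{ab}\min(m_a,m_b). \tag{S6}$$

The continuity equation then gives $|dm_r/dt|\le\Lambda m_r$, so $\bar m(t)\le e^{\Lambda t}\bar m(0)$. Summing Eq. (S6) over bonds gives $|\mathbf j(t)|\le\Lambda\bar m(t)/2$. Since $m_a(0)=m_b(0)$ on each singlet, we obtain
$$\int_0^{t_0}|\mathbf j|\,dt\le\tfrac12(e^{\Lambda t_0}-1)\,\bar m(0),\qquad \Big|\frac1N\sum_V\mathbf d_{ab}\,m_a(0)\Big|\le\tfrac12R\,\bar m(0).$$
Inserting these bounds in Eq. (7) proves Eq. (8). ∎

*A solvable check.* Take $J_1=0$ and singlets staggered along $x$, so that $|\boldsymbol\rho|=1/2$. Half of the rows are dimerized and have $m(0)=e^{-J_2T}/2$. The other half are antidimerized and have $m(0)=1/2$ as $L\to\infty$.

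For $T\to\infty$, the currents of the two kinds of row cancel near the wall. This leaves $\bar m(0)=1/4$ and $|\int_0^T\mathbf j\,dt|=1/8$. Equation (7) then reads $1/8+1/8=1/4$, and Eq. (8) is saturated at $t_0=0$.

## III. Berry Phase of the Initial Surface

Write $\mathbf n=\zeta^\dagger\boldsymbol\sigma\zeta$, where $\zeta$ is a unit spinor and $\boldsymbol\sigma$ denotes the Pauli matrices. Let $\mathbf a=-i\zeta^\dagger\nabla\zeta$. Use the coherent state $\zeta$ on A sites and its time reverse on B sites. A singlet then has overlap $\zeta_a^\dagger\zeta_b/\sqrt2$. For smooth $\mathbf n$, the phase of this overlap is $\int_a^b\mathbf a\cdot d\mathbf r$.

The bulk action is the same for all $V$, so we measure phases relative to the dimerized state. Draw the singlets of $V$ as arrows from A to B, and those of the dimerized state as arrows from B to A. These arrows form closed curves. They are the contour lines of an integer height $h(\mathbf r)$, as in the usual treatment of antiferromagnetic Berry phases [17].

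If $\boldsymbol\rho=0$, the height is periodic. By Stokes' theorem the phase is $\int h\,\nabla\times\mathbf a\simeq2\pi\bar h\,Q$, where $\bar h$ is the mean height. Thus $\Theta=2\pi\bar h$. For the antidimerized state, the curves are the rows of the lattice, with alternating directions. The height alternates between 0 and 1, so $\Theta=\pi$.

If $\boldsymbol\rho\ne0$, the arrows have mean density $\boldsymbol\rho$, and the leading term in the action is
$$S_B=-i\int d^2r\ \boldsymbol\rho\cdot\mathbf a. \tag{S7}$$

The sum rule shows that fluctuations do not renormalize this coefficient. Couple a uniform gauge field $\mathbf A$ to $S^z$ on both bonds and singlets. Each history acquires the phase $\tfrac12\mathbf A\cdot\sum_\gamma\sigma_\gamma\mathbf D_\gamma$. By Sec. II, the term linear in $\mathbf A$ in the free energy per unit area is exactly $\tfrac i2\,\boldsymbol\rho\cdot\mathbf A\,n^z$.

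By Eq. (9), this term is localized at the initial surface. Invariance under local spin rotations requires it to be accompanied by Eq. (S7), just as the magnetization of a ferromagnet fixes its Berry term [18].

## IV. Scaling of the Tilted Initial Surface

Rescale $x\to x/c_x$ and $y\to y/c_y$, which makes the bulk isotropic. The tilt becomes $(c_y\rho_x,c_x\rho_y)$, with modulus $\tilde\rho$. Let $u$ be the coordinate along the tilt and $v$ the perpendicular coordinate.

Expand about $\mathbf n=\hat{\mathbf z}$ using $\chi=n^x+in^y$. To quadratic order, $ia_u=\chi^*\partial_u\chi/4$ up to a total derivative.

The bulk sees a polarized, or "normal," boundary. Integrating out the bulk adds $(\pi s^2/2)\,k^2\ln(1/k)$ to the inverse propagator of each transverse component. Here $s$ is a universal amplitude fixed by O(3) symmetry [Ref. [9], Eqs. (2.13) and (3.11)]. The soft modes have $k_u\sim k_v^2$, and their action is
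$$S_2=\frac12\int\frac{d^2k}{(2\pi)^2}\Big[-\frac{i\tilde\rho k_u}{2}+\kappa(k_v)\,k_v^2\Big]|\chi_k|^2,\qquad \kappa(k)=\kappa_0+\frac{\pi s^2}{2}\ln\frac1{|k|}, \tag{S8}$$
where $\kappa_0$ is a nonuniversal stiffness.

Modes with $|k_v|<k$ contribute to $\langle|\chi|^2\rangle$ the amount
$$\int_{-k}^{k}\frac{dk_v}{2\pi}\int\frac{dk_u}{2\pi}\,\frac{2\kappa k_v^2}{\tilde\rho^2k_u^2/4+\kappa^2k_v^4}=\frac{2k}{\pi\tilde\rho}. \tag{S9}$$
This vanishes as $k\to0$, so the order is stable.

Under the rescaling $v\to\lambda v$, $u\to\lambda^2u$, the field $\chi$ has dimension $1/2$. Every quartic vertex carries at least one $\partial_u$ or two $\partial_v$. This includes the vertices induced by the bulk, which have degree two in momenta up to logarithms. Their dimension is at least 4, whereas the measure $du\,dv$ has dimension $-3$, so they are irrelevant. Terms with $\partial_u\partial_v$ or $\partial_u^2$ are also irrelevant. Equation (S8) is therefore asymptotically exact.

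In a finite sample, the modes with $k_u=0$ contribute
$$L^{-2}\sum_{k_v\ne0}\frac{2}{\kappa(k_v)k_v^2}=O(1/\ln L).$$
Each surface thus becomes rigid as $L\to\infty$, with directions $\mathbf n_1$ and $\mathbf n_2$.

At fixed $\tau/L$, the relative weight of these directions depends only on $\mathbf n_1\cdot\mathbf n_2$ and $\tau/L$. On the initial surface $M=m_0n_1^z$, with a constant $m_0>0$. In the midplane $M$ is of order $L^{-\Delta}$, and its mean is directed along $\mathbf n_1+\mathbf n_2$. Averaging over the directions gives
$$G_b=L^{2-\Delta}\,[\,f(\tau/L)+O(1/\ln L)\,].$$
For small $\tau/L$ the two directions lock, and the midplane magnetization is proportional to $\tau^{-\Delta}$. Hence $f(y)\propto y^{-\Delta}$ as $y\to0$.

An open edge parallel to $\boldsymbol\rho$ preserves spin symmetry, so the soft modes near it are $\cos(k_vv)$. This only doubles Eq. (S9) at the edge. The edge spin keeps a finite component along $\mathbf n_1$, which means $\Delta_e=0$. A spin on the spatial surface at time $\tau\sim L$ acquires a moment of order $L^{-\Delta_1}$. Thus $A_s\sim L^{-\Delta_1}$, which completes Eq. (10).

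## V. Growth of Correlations in the Infinite System

For uniform $\mathbf n_1$ and $\mathbf n_2$ at a small relative angle $\alpha$, scale invariance gives an excess free energy per unit area
$$\frac{\Upsilon\alpha^2}{2(2\tau)^2}.$$
This defines the universal number $\Upsilon$.

Its sign follows from the polarized slab, whose partition function is $\langle\mathcal N|e^{-2\tau H}e^{-i\alpha S^y_{\rm tot}}|\mathcal N\rangle$. By the Cauchy–Schwarz inequality this is largest at $\alpha=0$. Moreover, $\Upsilon/(2\tau)^2$ equals the variance of $S^y_{\rm tot}$ per unit area in the evolved Néel state, which is positive.

Write $\mathbf n_{1,2}\simeq\mathbf n\pm\boldsymbol\delta/2$, with $\boldsymbol\delta\perp\mathbf n$. The bra is the complex conjugate of the ket, so the two Berry terms subtract. Their difference is linear in $\boldsymbol\delta$ at leading order. At wavelengths much longer than $\tau$,
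$$S=\int du\,dv\,\Big[\frac{i\tilde\rho}{2}\,\boldsymbol\delta\cdot(\mathbf n\times\partial_u\mathbf n)+\frac{\Upsilon\,\boldsymbol\delta^2}{8\tau^2}+\frac{K_v}{2}(\partial_v\mathbf n)^2\Big]. \tag{S10}$$
The slab thickness cuts off the logarithm in Eq. (S8). Adding the two surfaces gives $K_v=\pi s^2\ln\tau+O(1)$. Equation (S10) has the structure of a spin ladder with ferromagnetic legs and weak antiferromagnetic rungs [19].

The Gaussian integral over $\boldsymbol\delta$ produces a term $\tfrac12K_u(\partial_u\mathbf n)^2$, with
$$K_u=\tilde\rho^{\,2}\tau^2/\Upsilon.$$
The direct gradient terms along $u$ are only $O(\ln\tau)$ and are negligible in comparison. Rescaling $u$ gives an isotropic O(3) sigma model with stiffness
$$K=\sqrt{K_uK_v}=\tilde\rho\,\tau\sqrt{\frac{\pi s^2\ln\tau+O(1)}{\Upsilon}}. \tag{S11}$$

This model applies below $k_u\sim\tau^{-2}$ and $k_v\sim(\tau\sqrt{K_v})^{-1}$. By Eq. (S9), the mean-square angular fluctuation at that scale is $O(1/K)$. The expansion in $\boldsymbol\delta$ is therefore controlled for large $\tau$.

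For the action $\tfrac K2\int(\nabla\mathbf n)^2$ at large $K$, the correlation length is proportional to $e^{2\pi K}$ and the susceptibility to $e^{4\pi K}$, up to powers of $K$ [20]. Finally,
$$G_b\propto m_0\,\tau^{-\Delta}\int d^2r\,\langle\mathbf n(0)\cdot\mathbf n(\mathbf r)\rangle.$$
The cutoffs and prefactors contribute only $O(\ln\tau)$ to $\ln G_b$. Substituting Eq. (S11) gives Eq. (11).

## VI. Proof of Theorem 2

Apply the loop expansion on $[0,2\tau]$. For even $\ell$, the two configurations of a block have equal amplitudes in the rotated basis. Each block therefore joins all its world lines at $t=0$, and likewise at $t=2\tau$. Every connected component has weight 2, so Eq. (S2) still holds. The correlation $\langle\sigma_r(t)\sigma_{r'}(0)\rangle$ equals the probability that the two points are connected.

On the common side of two adjacent blocks, select every second connecting bond, omitting the two nearest to each corner. To each selected bond assign a *trial set*. It consists of the seven bonds touching its endpoints, during the interval $[0,1/\Lambda]$. These sets are disjoint, and each has $\mu\le1$.

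A trial succeeds if its set contains exactly one bar and that bar lies on the selected bond. The lower arc of that bar then joins the two blocks. By Eq. (S2), a trial succeeds with probability at least
$$p=\frac{J_1}{4e^2\Lambda},$$
conditional on everything outside its set. The trials therefore dominate independent trials with success probability $p$.

For large $\ell$, each side retains at least $\ell/4$ trials even after any four are discarded. The graph of blocks then dominates independent bond percolation with parameter $1-(1-p)^{\ell/4}$. Choose $\ell$ so large that, by the Peierls contour bound, any two blocks are connected with probability at least $1/2$, uniformly in $L$. Since $M=(2N)^{-1}\sum_r\sigma_r$, this proves the first bound in Eq. (12).

For the second bound, require that no bar touch site $r$ during $[0,\tau]$. By Eq. (S2), this event has probability at least $e^{-\Lambda\tau}$. It connects $(r,\tau)$ to $(r,0)$ and involves at most four trial sets, which we discard. Conditional on this event, the percolation bound still holds. Hence
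$$G_b=\frac1{4N}\sum_{r,r'}\Pr[(r,\tau)\leftrightarrow(r',0)]\ \ge\ \frac N8\,e^{-\Lambda\tau}.\qquad∎$$
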